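# Weak hypercyclicity versus hypercyclicity: all Banach spaces, and the sequential problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every separable infinite-dimensional Banach space carries a weakly hypercyclic operator that is not hypercyclic, and not even supercyclic. On Hilbert space there is an invertible operator whose orbits are all closed and discrete in norm, although every vector is the weak limit of a subsequence of one fixed orbit. This answers a question of Bès, Chan and Sanders. We also answer four questions of Shkarin, and show that the Dilworth–Troitsky condition characterizes the spectra of weakly hypercyclic, non-hypercyclic Hilbert space operators.

## 1. Introduction

Let $T$ be a bounded operator on a Banach space $X$ over $\mathbb K=\mathbb R$ or $\mathbb C$, and write $O(x)=\{T^nx:n\ge0\}$. The operator is *hypercyclic* if some orbit $O(x)$ is norm dense, and *supercyclic* if some projective orbit $\mathbb K\,O(x)$ is norm dense. Weak density defines *weakly hypercyclic* and *weakly supercyclic* operators.

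There are intermediate notions. For $D\subset X$, let $D^{(0)}=D$, let $D^{(\beta+1)}$ be the set of weak limits of sequences in $D^{(\beta)}$, and take unions at limit ordinals. Call $T$ *weakly $\alpha$-sequentially hypercyclic* if $O(x)^{(\alpha)}=X$ for some $x$, and similarly for supercyclicity. The case $\alpha=1$ is the notion studied in [BCS]. The case $\alpha=\omega_1$ is called *weak sequential* hypercyclicity in [S1].

### Previous results

Dilworth and Troitsky [DT] proved that every component of the spectrum of a weakly hypercyclic operator meets the unit circle. Their theorem addresses one aspect of a basic question: how different is weak hypercyclicity from hypercyclicity?

*Existence.* Every separable infinite-dimensional Banach space carries a hypercyclic operator, by Ansari [An] and Bernal-González [Be]. Chan and Sanders [CS] found a weakly hypercyclic, non-hypercyclic weighted shift on $\ell_p(\mathbb Z)$ for $2\le p<\infty$. Shkarin showed that no such shift exists for $p<2$ [S1], and found further examples, including Toeplitz operators [S3]. I know of no earlier example on $\ell_1$, and none of the form identity plus compact.

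*Sequences.* Bès, Chan and Sanders [BCS] proved that weakly 1-sequentially hypercyclic weighted shifts on $\ell_p(\mathbb Z)$ are hypercyclic, and asked whether this holds for all operators. Shkarin extended their theorem to weakly sequentially hypercyclic shifts. He asked [S1, §6] whether there are operators that are

1. weakly sequentially hypercyclic but not hypercyclic;
2. weakly sequentially hypercyclic but not weakly 1-sequentially hypercyclic;
3. weakly sequentially supercyclic but not weakly 1-sequentially supercyclic;
4. compact and weakly supercyclic but not supercyclic.

Questions 2 and 3 are repeated in the 2024 survey [Ku]. To my knowledge, all these questions have remained open.

### New results

**Theorem A.** *Let $X$ be a separable infinite-dimensional real or complex Banach space. There is a weakly hypercyclic operator $T$ on $X$ that is not weakly sequentially supercyclic. In particular, $T$ is neither hypercyclic nor supercyclic.*

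*One can take $T-I$ nuclear, with arbitrarily small nuclear norm. Given a hypercyclic operator $S$ on a Banach space over the same field, one can also arrange that $T\oplus S$ is weakly hypercyclic.*

**Corollary.** *A nonempty compact set $\sigma\subset\mathbb C$ is the spectrum of a weakly hypercyclic, non-hypercyclic operator on complex $\ell_2$ if and only if every component of $\sigma$ meets the unit circle.*

**Theorem B.** *Let $1<p<\infty$ and let $\alpha\ge0$ be a countable ordinal. There is an invertible operator $T$ on $L_p[0,1]$ such that:*

1. *$T$ is weakly $(\alpha+1)$-sequentially hypercyclic;*
2. *$T$ is not weakly $\alpha$-sequentially supercyclic;*
3. *for every $x\ne0$, the sequence $(T^nx)_{n\ge0}$ has no norm convergent subsequence, and $\mathbb K\,O(x)$ is norm closed.*

Take $p=2$. The case $\alpha=0$ answers the question of Bès, Chan and Sanders, and Question 1. The case $\alpha=1$ answers Questions 2 and 3.

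Recall that $X$ has the *Schur property* if weakly convergent sequences in $X$ converge in norm.

**Theorem C.** *Let $X$ be separable and isomorphic to $c_0(X)$ or to $\ell_p(X)$ for some $1\le p<\infty$. Then $X$ carries a weakly 1-sequentially hypercyclic, non-hypercyclic operator if and only if $X$ fails the Schur property.*

Such operators therefore exist on $c_0$, on $\ell_p$ for $1<p<\infty$, on $L_1[0,1]$ and on $C[0,1]$. The last theorem answers Question 4.

**Theorem D.** *There is a compact operator on $\ell_2$ that is weakly supercyclic but not supercyclic.*

### Methods and credit

The operator in Theorem A preserves quadratic forms. This rules out norm dense orbits, but a quadric can be weakly dense. The work lies in making one orbit spread far enough within its quadrics.

Several ingredients have precedents. De la Rosa and Read [DR] used an algebraic obstruction to the hypercyclicity of a direct sum. Grivaux and Shkarin used Baire's theorem in the closure of the finite rank nilpotent operators (see [S2, §1]). Our use of symmetries of finite order is inspired by the Anosov–Katok method. The transfer from $\ell_1$ is standard in proofs of the Ansari–Bernal theorem. Theorems B–D use shifts with operator weights, as in the work of Badea, Grivaux and Müller [BGM] and Bayart [Ba] on $\varepsilon$-hypercyclicity. The tree in Section 3 iterates the idea of von Neumann's set $\{e_m+me_n\}$.

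## 2. Proof of Theorem A

For a complex matrix $K$, put $|K|=\sum_{i,j}|K_{ij}|$, and let $\|K\|$ be its operator norm for the $\ell_1$ norm. The $\mathbb N\times\mathbb N$ matrices with $|K|<\infty$ form a Banach algebra. We regard finite matrices and vectors as infinite ones by padding with zeros. Let $\mathcal N$ be the $|\cdot|$-closure of the finite nilpotent matrices.

Let $E=\ell_1\oplus_1\ell_1$ over $\mathbb C$. Write its elements as $(x,f)$, with $x$ a column and $f$ a row. For $K\in\mathcal N$, define
$$T_K(x,f)=(e^Kx,\ fe^{-K}).$$
This operator preserves the quadratic forms $fx$ and $fKx$. For each $n$, the map $(K,\xi)\mapsto T_K^n\xi$ is continuous on the complete metric space $\mathcal N\times E$. We shall show that $\xi$ is weakly hypercyclic for $T_K$ for a generic pair $(K,\xi)$.

### 2.1. Three lemmas on matrices

**Lemma 1.** *For every $N\ge1$ there are a nilpotent matrix $A_N$ of size $N+1$ and a matrix $B_N$ of size $N$ such that*
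$$\|B_N\|\le4,\qquad \|A_N-(1\oplus B_N)\|\le2^{1-N}.$$

*Proof.* Let $A_N$ be the matrix of multiplication by $z$ on $\mathbb C[z]/(z^{N+1})$ in the basis
$$u_0=1,\qquad u_j=2^{N+1-2j}(z-1)z^{j-1}\quad(1\le j\le N).$$
It is nilpotent. We have $zu_0=u_0+2^{1-N}u_1$ and $zu_j=4u_{j+1}$ for $1\le j<N$. Also,
$$zu_N=-2^{1-N}z^N=-2^{1-N}u_0-\sum_{j=1}^N4^{j-N}u_j.$$
Let $B_N$ be obtained by deleting row and column $0$. ∎

The next lemma realizes a symmetry of $K$ as a long-time limit of nearby dynamics.

**Lemma 2.** *Let $K$ be a nilpotent $d\times d$ matrix, and let $U$ be an invertible diagonalizable $d\times d$ matrix commuting with $K$. There are finite nilpotent matrices $K_n$, $n\ge1$, such that $|K_n-K|\to0$ and*
$$T_{K_n}^{kn}(x,f)\longrightarrow(U^kx,\ fU^{-k})\qquad(n\to\infty)$$
*for every fixed $k\ge0$ and all $x,f$ supported in the first $d$ coordinates.*

*Proof.* Split each eigenspace of $U$ into Jordan blocks of $K$. Each block has a basis $v_1,\dots,v_m$ with $Kv_j=v_{j+1}$, where $v_{m+1}=0$, and $U$ acts on it as a scalar $e^\mu$. On this block define
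$$Dv_j=(\mu+2\pi ij)v_j,\qquad \Delta_nv_j=n^jv_j.$$
Put $L=K+D$. On each block, $L$ is triangular with distinct eigenvalues $\mu+2\pi ij$. Hence $L$ is diagonalizable and $e^L=U$. Moreover,
$$\Delta_nL\Delta_n^{-1}=nK+D,\qquad \Delta_nU=U\Delta_n,\qquad \|\Delta_n^{\pm1}\|=O(n^d).$$

Let $N=\lceil\sqrt n\,\rceil$ and $S_n=\Delta_n\oplus I_{dN}$. Define
$$K_n=\tfrac1n\,S_n(A_N\otimes L)S_n^{-1},$$
where $A_N\otimes L$ has blocks $(A_N)_{ij}L$. This matrix is nilpotent because $A_N$ is.

Write $\approx$ for equality up to an error that is $O(n^{-a})$ for every $a>0$. The matrices have size $O(\sqrt n)$, so the error can be measured in either $\|\cdot\|$ or $|\cdot|$. Conjugation by $S_n$ preserves $\approx$. By Lemma 1,
$$A_N\otimes L\approx L\oplus(B_N\otimes L),$$
and both sides are bounded in $\|\cdot\|$ uniformly in $n$. It follows that
$$K_n\approx(K+D/n)\oplus\tfrac1n(B_N\otimes L).$$
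Since $|B_N\otimes L|\le4N|L|$, we get $|K_n-K|\to0$.

Now use $\|e^A-e^B\|\le\|A-B\|e^{\max(\|A\|,\|B\|)}$ before conjugating by $S_n$. For each fixed $k\in\mathbb Z$, this gives
$$e^{knK_n}\approx U^k\oplus e^{kB_N\otimes L}$$
as matrices of size $d(N+1)$. Apply this with $k$ to $x$, and with $-k$ to $f$. ∎

Next we construct the symmetries. Let $R=\mathbb C[z]/(z^m)$. For a row $g$ and a column $y$ over $R$, write $g\cdot y\in R$ for their product.

**Lemma 3.** *Let $y_0,\dots,y_s$ be columns and $g_0,\dots,g_s$ rows in $R^d$. Suppose that $g_i\cdot y_i$ does not depend on $i$. Put $k_i=2^i-1$ and $M=2^{s+1}$.*

*For each $\delta>0$ there are columns $y_i^\delta$ and rows $g_i^\delta$ in $R^{d+2M}$, and a matrix $U=U_\delta$ over $R$, such that*
$$U^M=I,\qquad U^{k_i}y_0^\delta=y_i^\delta,\qquad g_0^\delta U^{-k_i}=g_i^\delta.$$
*Moreover, $y_i^\delta\to(y_i,0)$ and $g_i^\delta\to(g_i,0)$ as $\delta\to0$.*

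*Proof.* The differences $k_i-k_j$ with $i\ne j$ are distinct modulo $M$, and none is congruent to $0$ or $2^s$. By the hypothesis, there is therefore a function $\gamma:\mathbb Z/M\mathbb Z\to R$ with
$$\gamma(k_i-k_j)=g_i\cdot y_j\qquad\text{for all }i,j.$$
The value $\gamma(2^s)$ is free. Take it to be a sufficiently large complex number. The circulant matrix $\Gamma=(\gamma(a-b))_{a,b}$ is then invertible, being a large multiple of a permutation matrix plus a fixed matrix.

Let $Y$ be the $d\times M$ matrix whose column $k_i$ is $y_i$, with all other columns zero. Let $G$ be the $M\times d$ matrix whose row $k_i$ is $g_i$, with all other rows zero. Every $(k_i,k_j)$ entry of $\Gamma-GY$ vanishes. So we can write
$$\Gamma-GY=F_1+F_2,$$
where the columns $k_i$ of $F_1$ and the rows $k_i$ of $F_2$ are zero. Set
$$Y_\delta=\begin{pmatrix}Y\\ \delta^{-1}F_1\\ \delta I_M\end{pmatrix},\qquad G_\delta=\begin{pmatrix}G&\delta I_M&\delta^{-1}F_2\end{pmatrix}.$$
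Let $y_i^\delta$ be column $k_i$ of $Y_\delta$, and let $g_i^\delta$ be row $k_i$ of $G_\delta$. These have the required limits.

Since $G_\delta Y_\delta=\Gamma$ is invertible, $Y_\delta$ is injective and
$$R^{d+2M}=\operatorname{ran}Y_\delta\oplus\ker G_\delta.$$
Let $C$ be the cyclic shift $e_a\mapsto e_{a+1}$ of $R^M$. It commutes with $\Gamma$. Define
$$U(Y_\delta v+w)=Y_\delta Cv+w\qquad(v\in R^M,\ w\in\ker G_\delta).$$
Then $U^M=I$, $UY_\delta=Y_\delta C$ and $G_\delta U=CG_\delta$. Hence $U^kY_\delta e_0=Y_\delta e_k$ and $e_0^{\mathsf t}G_\delta U^{-k}=e_k^{\mathsf t}G_\delta$, as required. ∎

### 2.2. The generic orbit is weakly dense

**Proposition 4.** *Let $\mathcal M_1,\mathcal M_2,\dots$ be infinite subsets of $\mathbb N$. For a residual set of pairs $(K,\xi)\in\mathcal N\times E$, the orbit of $\xi$ under $T_K$ is weakly dense and*
$$\inf_{n\in\mathcal M_j}\|T_K^n\xi-\xi\|=0\qquad\text{for every }j.\tag{1}$$

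*Proof.* For fixed $j$ and $r$, the condition that $\|T_K^n\xi-\xi\|<1/r$ for some $n\in\mathcal M_j$ is open. It is dense by Lemma 2 with $U=I$ and $k=1$. So (1) holds on a residual set.

Fix a finitely supported $\zeta=(y,g)\in E$ and an integer $r\ge1$. Let $\mathcal G(\zeta,r)$ be the set of pairs $(K,\xi)$ with the following property: for all $\phi_1,\dots,\phi_r$ in the unit ball of $E^*$, there is $n\ge0$ with
$$\max_j|\phi_j(T_K^n\xi-\zeta)|<1/r.$$
It suffices to show that $\mathcal G(\zeta,r)$ has dense interior. Indeed, we can then intersect over all $r$ and over a countable norm dense set of such $\zeta$.

Let $\mathcal O\subset\mathcal N\times E$ be open and nonempty. For some $m$, it contains a pair $(K,(x,f))$ such that $K$ is a nilpotent $m\times m$ matrix and $x,f,y,g$ are supported in the first $m$ coordinates. Replacing the zeros on the subdiagonal of its Jordan form by small nonzero numbers, we may assume that $K$ has a single Jordan block.

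*Step 1: coordinates over $R$.* Choose a linear isomorphism $\iota:R\to\mathbb C^m$ with $\iota(za)=K\iota(a)$. For $\eta>0$, put $\iota_\eta(a)=\iota(a(\eta z))$, so that $\iota_\eta(za)=\eta K\iota_\eta(a)$.

Given positive parameters $\eta_1,\dots,\eta_q$, identify columns in $R^q$ with columns in $\mathbb C^{mq}$ through $\bigoplus_j\iota_{\eta_j}$. Multiplication by $z$ becomes $\bigoplus_j\eta_jK$. Every $q\times q$ matrix over $R$ becomes a complex matrix commuting with $\bigoplus_j\eta_jK$.

Let $\tau(a)$ be the coefficient of $z^{m-1}$ in $a\in R$. Identify a row $h\in R^q$ with the complex row representing the functional $v\mapsto\tau(h\cdot v)$. This is a bijection, because the pairing $\tau(ab)$ is nondegenerate. These identifications respect the actions $v\mapsto Uv$ and $h\mapsto hU$, as well as padding with zeros.

*Step 2: a finite set of targets.* Use $d=2r+2$ parameters $(1,\eta,\dots,\eta)$, with $\eta$ so small that
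$$(K\oplus\eta K\oplus\dots\oplus\eta K,\ (x,f))\in\mathcal O.$$
Now $x,f,y,g$ are elements of $R$ placed in the first coordinate. Put $c=f\cdot x-g\cdot y\in R$.

For $a$ in the Euclidean unit sphere $\Sigma$ of $\mathbb R^{2r+1}$, let $\zeta_a\in E$ consist of
$$\text{the column }(y,ca_1,\dots,ca_{2r+1})\quad\text{and the row }(g,a_1,\dots,a_{2r+1}).$$
The product of this row and column is $g\cdot y+c=f\cdot x$.

The map $a\mapsto\zeta_a-\zeta$ is the restriction of a real-linear map on $\mathbb R^{2r+1}$. Any $r$ complex functionals impose at most $2r$ real conditions. Hence, for any $\phi_1,\dots,\phi_r\in E^*$, some $a\in\Sigma$ satisfies $\phi_j(\zeta_a-\zeta)=0$ for all $j$.

By compactness, choose points $\zeta_1,\dots,\zeta_s$ of the set $\{\zeta_a:a\in\Sigma\}$ that form a $1/(2r)$-net of it. Let $\mathcal V$ be the set of pairs $(K',\xi')$ whose orbit meets the open ball of radius $1/(2r)$ about each $\zeta_i$. Then $\mathcal V$ is open and $\mathcal V\subset\mathcal G(\zeta,r)$.

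*Step 3: $\mathcal V$ meets $\mathcal O$.* Apply Lemma 3 with $(y_0,g_0)=(x,f)$ and $(y_i,g_i)=\zeta_i$ for $1\le i\le s$. Append $2M$ further parameters, so small that the resulting nilpotent matrix $\widetilde K=\bigoplus_j\eta_jK$ still satisfies $(\widetilde K,(x,f))\in\mathcal O$.

All identifications are now fixed. Choose $\delta$ so small that $\xi'=(y_0^\delta,g_0^\delta)$ satisfies $(\widetilde K,\xi')\in\mathcal O$ and
$$\|(y_i^\delta,g_i^\delta)-\zeta_i\|<1/(2r)\qquad(1\le i\le s).$$
The matrix $U$ commutes with $\widetilde K$, and it is diagonalizable because it has finite order. Lemma 2 gives $K_n\to\widetilde K$ in $\mathcal N$ with
$$T_{K_n}^{k_in}\xi'\longrightarrow(y_i^\delta,g_i^\delta)\qquad(1\le i\le s).$$
Thus $(K_n,\xi')\in\mathcal O\cap\mathcal V$ for large $n$. ∎

### 2.3. Transfer to an arbitrary space

Take $(K,\xi)$ as in Proposition 4, with $|K|$ small. Identify $E$ with $\ell_1$ over $\mathbb K$ by interlacing coordinates. If $\mathbb K=\mathbb R$, also separate real and imaginary parts, which does not change the weak topology. Then $T_K=I+\Lambda$, where $|\Lambda|$ is as small as we wish. In particular, $\Lambda$ defines a compact operator $\ell_\infty\to\ell_1$.

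The subspace $\Lambda(\ell_1)$ is dense in $\ell_1$. Otherwise a nonzero functional would be constant on the weakly dense orbit of $\xi$.

By the theorem of Ovsepian and Pełczyński [OP], $X$ has a biorthogonal system $(e_j,e_j^*)$ such that $\|e_j\|=1$, $\sup_j\|e_j^*\|<\infty$, and the $e_j$ span a dense subspace. Define
$$J:\ell_1\to X,\quad Ja=\sum_ja_je_j;\qquad A:X\to\ell_1,\quad Av=\Lambda\big((e_j^*(v))_j\big).$$
Then $AJ=\Lambda$, both maps have dense range, and $A$ is compact. Put
$$T=I+JA=I+\sum_{i,j}\Lambda_{ij}\,e_j^*(\cdot)\,e_i.$$
The nuclear norm of $T-I$ is at most $|\Lambda|\sup_j\|e_j^*\|$, and
$$TJ=JT_K,\qquad AT=T_KA.$$
The first identity shows that $u=J\xi$ has a weakly dense orbit under $T$.

Since $K\ne0$ and $|K|<\infty$, the matrix $K$ is not a multiple of the identity. So the forms $q_0(x,f)=fx$ and $q_1(x,f)=fKx$ are linearly independent. In the real case, replace them by their real parts. These are independent over $\mathbb R$, since a complex bilinear form with zero real part vanishes.

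The quadratic forms $q_0\circ A$ and $q_1\circ A$ on $X$ are $T$-invariant. They are linearly independent because $A$ has dense range. They are weakly sequentially continuous because $A$ is compact. Given $v\in X$, some nonzero linear combination $Q$ of them vanishes at $v$. Then $\mathbb K\,O(v)$ lies in $\{Q=0\}$, a proper weakly sequentially closed set. Thus $T$ is not weakly sequentially supercyclic.

Finally, let $v$ be a hypercyclic vector for an operator $S$ on $Y$. Let $(V_j)$ be a countable base of nonempty open sets of $Y$, and use the sets $\mathcal M_j=\{n:S^nv\in V_j\}$ in Proposition 4. By (1), the norm closure of the orbit of $(u,v)$ under $T\oplus S$ contains $\{u\}\times Y$. This closure is invariant and $S$ has dense range, so it contains the weakly dense set $O(u)\times Y$. This proves Theorem A. ∎

### 2.4. Proof of the Corollary

Necessity is the theorem of [DT]. For sufficiency we use two known results, writing $\mathbb T$ for the unit circle.

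- If $\sigma$ is nonempty and compact and $\sigma\cup\mathbb T$ is connected, then $\sigma$ is the spectrum of a hypercyclic operator on $\ell_2$ [S2, Proposition 5.1].
- Unimodular multiples of weakly hypercyclic operators are weakly hypercyclic [dR].

Choose $\lambda\in\sigma\cap\mathbb T$ and a hypercyclic operator $S$ on $\ell_2$ with spectrum $\bar\lambda\sigma$. Choose $T$ on $\ell_2$ as in Theorem A. The adjoint of a weakly hypercyclic operator has no eigenvalues, since no geometric sequence is dense in $\mathbb C$. As $T-I$ is compact, $T$ has spectrum $\{1\}$. Hence $\lambda(T\oplus S)$ is weakly hypercyclic with spectrum $\sigma$. It is not supercyclic because $T$ is not. ∎

## 3. Proof of Theorem B

The operator will be a bilateral shift with random weights. Write $P$ for Lebesgue measure on $[0,1]$, and $L_p=L_p[0,1]$.

### 3.1. A tree of events

We build a tree of finite sequences of positive integers. Each node $s$ has a label $\rho(s)$, which is zero or a successor ordinal. The root $\varnothing$ has label $\alpha+1$. Nodes with label $0$ are leaves. A node $s$ with label $\beta+1$ has children $sn$, $n\ge1$, labelled as follows.

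- If $\beta$ is zero or a successor, every child has label $\beta$.
- If $\beta$ is a limit ordinal, the labels form an increasing sequence of successor ordinals with supremum $\beta$.

Labels decrease along branches, so there is no infinite branch. The leaves are exactly the children of the nodes labelled $1$.

Put $q_\varnothing=1/2$, and put $q_s=1/(k+1)$ if the last entry of $s$ is $k$. Choose independent events $B_t\subset[0,1]$, for $t\ne\varnothing$, with $P(B_{sn})=q_s$. The functions $1_{B_t}-P(B_t)$ are orthogonal and uniformly bounded. By Bessel's inequality and the density of $L_2$ in $L_1$,
$$\int u\,(1_{B_t}-P(B_t))\longrightarrow0\qquad(u\in L_1)\tag{2}$$
along every sequence of distinct nodes $t$.

Let $A_\varnothing=[0,1]$ and $A_{sn}=A_s\cap B_{sn}$. Let $F_t$ be the closed subspace of functions in $L_p$ that vanish off $A_t$. Put $\mathcal F_\beta=\bigcup_{\rho(t)\le\beta}F_t$.

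**Lemma 5.** $\mathcal F_\beta^{(1)}\subset\mathcal F_{\beta+1}$.

*Proof.* Let $v_k\in F_{t_k}$, with $\rho(t_k)\le\beta$, converge weakly to $v\ne0$. Since there is no infinite branch, we can pass to a subsequence such that either $t_k$ is constant, or there is a node $s$ such that $t_k$ equals or extends $sn_k$, with $n_k\to\infty$. In the first case $v\in\mathcal F_\beta$.

In the second case $v\in F_s$. If $t_k$ properly extends $sn_k$, then $P(A_{t_k})\le1/(n_k+1)$. This happens only finitely often, because a bounded sequence in $L_p$ whose supports have measure tending to zero is weakly null. So infinitely many children of $s$ have label at most $\beta$. This forces $\rho(s)\le\beta+1$. ∎

### 3.2. The operator

Enumerate the leaves as $t_1,t_2,\dots$, and put $C_l=A_{t_l}$. Set
$$N_0=0,\qquad n_l=2N_{l-1}+l+1,\qquad N_l=2n_l.$$
We define functions $w_n$ on $[0,1]$ for $n\in\mathbb Z$, starting with $w_0=1$. Once they are defined for $|n|\le N_{l-1}$, put
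$$w_{j-n_l}=w_j\qquad(|j|\le N_{l-1}),\tag{3}$$
$$w_{n_l+j}=1_{C_l^c}+2^{|j|-l}1_{C_l}\qquad(|j|\le l).\tag{4}$$
Put $w_n=1$ at all remaining positions with $|n|\le N_l$.

The old interval and the two new intervals are disjoint, and the weight is $1$ at their endpoints. Hence $1/2\le w_{n+1}/w_n\le2$ for all $n$. Also, for each $n$ there is an $l$ such that
$$\max(2^{-l},1_{C_l^c})\le w_n\le1.\tag{5}$$
Since $C_l\subset B_{t_l}$ and $P(B_{t_l})\le1/2$, (2) gives $\liminf_l\int_{C_l^c}|v|^p\ge\frac12\|v\|_p^p$. Together with (5), this yields
$$\inf_{n\in\mathbb Z}\int w_n|v|^p>0\qquad(0\ne v\in L_p).\tag{6}$$

Let $X$ be the space of sequences $x=(x_n)_{n\in\mathbb Z}$ in $L_p$ with
$$\|x\|^p=\sum_n\int w_n|x_n|^p<\infty.$$
It is isometric to $L_p$. Define $(Tx)_n=x_{n+1}$. Then $\|T^{\pm1}\|\le2$.

### 3.3. Proof of assertions 2 and 3

Fix $x\ne0$ and put $D=\mathbb K\,O(x)$. For every $j$ we have $\|T^nx\|^p\ge\int w_{j-n}|x_j|^p$. So (6) gives $\inf_n\|T^nx\|>0$.

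Suppose that $\lambda_kT^{m_k}x\to y$ weakly. If $(m_k)$ has a bounded subsequence, then $y\in D$. Assume instead that $m_k\to\infty$. The scalars $\lambda_k$ are bounded, because weakly convergent sequences are bounded. Since the terms of a convergent series tend to zero,
$$\int w_{m_k+j}|\lambda_kx_{m_k+j}|^p\longrightarrow0\qquad\text{for every }j.\tag{7}$$

If the convergence is in norm, then $\lambda_kx_{m_k+j}\to y_j$ in $L_p$. Since $w_n\le1$, (7) gives $\int w_{m_k+j}|y_j|^p\to0$. By (6), $y=0$. Thus $D$ is norm closed. Taking $\lambda_k=1$ and using $\inf_n\|T^nx\|>0$ completes the proof of assertion 3.

If the convergence is only weak, then $\lambda_kx_{m_k}\to y_0$ weakly. By (5) and (7), the distance from $\lambda_kx_{m_k}$ to $\mathcal F_0$ tends to zero. So $y_0\in\mathcal F_1$ by Lemma 5.

Put $Z_\beta=\{y\in X:y_0\in\mathcal F_\beta\}$. We have shown that $D^{(1)}\subset D\cup Z_1$, and Lemma 5 gives $Z_\beta^{(1)}\subset Z_{\beta+1}$. By transfinite induction,
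$$D^{(\alpha)}\subset D\cup Z_\alpha.$$
Every node of label at most $\alpha$ differs from the root, and so has $P(A_t)\le1/2$. Thus $D\cup Z_\alpha$ is a countable union of proper closed subspaces. By Baire's theorem it is not $X$. This proves assertion 2.

### 3.4. Proof of assertion 1

Let $X_s=\{y\in X:y_n\in F_s\text{ for all }n\}$. For a child $t=sn$, let $M_t$ multiply every coordinate by $q_s^{-1}1_{B_t}$. Then $\|M_t\|\le q_s^{-1}$ and $M_tX_s\subset X_t$.

Every functional on $X$ has the form $y\mapsto\int\sum_jw_jy_jy_j'$, with integrand in $L_1$. Hence (2) gives
$$M_{sn}y\longrightarrow y\quad\text{weakly as }n\to\infty.\tag{8}$$

Choose pairs $(s_i,y^i)$, $i\ge1$, where $\rho(s_i)=1$ and $y^i\in X_{s_i}$ has finitely many nonzero coordinates. Arrange that, whenever $\rho(s)=1$, every $y\in X_s$ is the norm limit of a subsequence of $(y^i)$ along which $s_i=s$.

We choose $l_1<l_2<\cdots$ such that $t_{l_i}$ is a child of $s_i$, and set
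$$m_0=0,\qquad m_i=n_{l_i},\qquad u^i=T^{-m_i}M_{t_{l_i}}y^i.$$
Suppose that $y^i$ is supported in $[-b,b]$ and that $l_i\ge b$. Then $u^i$ is supported in $[0,N_{l_i}]$. Its coordinates vanish off $C_{l_i}$, so (4) gives
$$\|u^i\|^p\le2^{b-l_i}q_{s_i}^{-p}\sum_j\|y^i_j\|_p^p.$$
We can therefore choose $l_i\ge b$ so large that $\|u^i\|\le2^{-i-m_{i-1}}$.

Put $x=\sum_iu^i$. Then
$$T^{m_i}x=T^{m_i}\sum_{h<i}u^h+M_{t_{l_i}}y^i+T^{m_i}\sum_{h>i}u^h.$$
The last term has norm at most $2^{-i}$. By (3), the first term has norm $\|\sum_{h<i}u^h\|\le1$. It is supported in $(-\infty,-l_i]$, so it tends weakly to zero, because $p>1$.

If $s_i=s$ and $y^i\to y$ along a subsequence, then (8) and the bound $\|M_{sn}\|\le q_s^{-1}$ show that $T^{m_i}x\to y$ weakly along that subsequence. Thus $X_s\subset O(x)^{(1)}$ whenever $\rho(s)=1$.

Induction on the label, using (8), gives $X_s\subset O(x)^{(\rho(s))}$ for every node $s$ that is not a leaf. At the root, this says $X=O(x)^{(\alpha+1)}$. ∎

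## 4. Proof of Theorem C

On a Schur space, weak 1-sequential hypercyclicity is the same as hypercyclicity. Suppose that $X$ is not Schur.

Take a normalized weakly null sequence $(u_k)$ and a unit vector $e$. After discarding finitely many terms, there are functionals $f_k$ and a constant $C$ with
$$f_k(u_k)=f_k(e)=1,\qquad\|f_k\|\le C.$$
Indeed, take $f_k$ to be a linear combination of norming functionals for $e$ and $u_k$. The resulting $2\times2$ system has bounded entries and determinant tending to $1$. Let $\Pi_k$ be the projection $f_k(\cdot)u_k$.

Put $n_k=2k^2$ and
$$W_{n_k+j}=\Pi_k+2^{|j|-k}(I-\Pi_k)\qquad(|j|\le k).$$
Put $W_n=I$ for all other $n\ge0$. Each $W_n$ has the form $\Pi_{k(n)}+\theta_n(I-\Pi_{k(n)})$ with $0<\theta_n\le1$, and $\sup_n\|W_nW_{n+1}^{-1}\|<\infty$.

Let $Z$ consist of the sequences $(x_n)_{n\ge0}$ for which $(W_nx_n)$ belongs to $\ell_p(X)$, or to $c_0(X)$ in that case, with the induced norm. Then $Z$ is isomorphic to $X$, and the backward shift $T$ is bounded on $Z$.

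For $x\in Z$ we have $f_{k(n)}(x_n)=f_{k(n)}(W_nx_n)\to0$. Hence $\liminf_n\|x_n-e\|\ge1/C$. Since $(T^nx)_0=x_n$, the operator $T$ is not hypercyclic.

For finitely supported $y\in Z$, put $R_ky=((I-\Pi_k)y_j)_j$. Then $R_ky\to y$ weakly. For fixed $j$ we have $\|W_ju_k\|\to\theta_j$ and $\theta_j\|y_j\|\le(1+C)\|W_jy_j\|$. Therefore
$$\limsup_k\|W_j\Pi_ky_j\|\le C(1+C)\|W_jy_j\|.$$
So there is a constant $C'$, independent of $y$, such that $\|R_ky\|\le C'\|y\|$ for all sufficiently large $k$ (depending on $y$).

Let $(y^i)$ be a dense sequence of finitely supported vectors. We choose $k_1<k_2<\cdots$, put $m_i=n_{k_i}$, and let $v^i$ be $R_{k_i}y^i$ shifted $m_i$ places to the right. The coordinates of $v^i$ lie in $\ker\Pi_{k_i}$, so for fixed $i$ its norm tends to zero as $k_i\to\infty$. We can thus arrange that $\|v^i\|\le2^{-i}$ and that, for all $h<i$,
$$\|T^{m_h}v^i\|\le2^{-i},\qquad T^{m_i}v^h=0,\qquad\|R_{k_i}(y^i-y^h)\|\le C'\|y^i-y^h\|.$$
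The vector $x=\sum_iv^i$ satisfies $\|T^{m_i}x-R_{k_i}y^i\|\le2^{-i}$.

Given $y\in Z$, take a subsequence along which $y^i\to y$. For every $h$ and every functional $\phi$ of norm one, we have along this subsequence
$$\limsup_i|\phi(R_{k_i}y^i-y)|\le(C'+1)\|y-y^h\|.$$
The right side can be made arbitrarily small. Hence $T^{m_i}x\to y$ weakly along the subsequence. ∎

**Remark.** Failure of the Schur property alone is not sufficient. The Argyros–Haydon space [AH] is not Schur, and every operator on it has the form $T=\lambda I+K$ with $K$ compact. If $O(x)$ is weakly sequentially dense, then $K$ has dense range and maps the whole space into the norm closure of $O(Kx)$. So $T$ is hypercyclic; compare [S1, Proposition 6.1].

## 5. Proof of Theorem D

Let $c_{00}$ be the finitely supported sequences $v=(v(i))_{i\ge0}$, with the $\ell_2$ norm $\|\cdot\|$. Put
$$(Dv)(i)=2^{-i}v(i),\qquad g_k(v)=v(0)-v(k)\quad(k\ge1),\qquad a_n=2^{n^2}.$$
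Choose $\kappa:\mathbb N\to\mathbb N$ such that, for each $k$, there are infinitely many $n$ with $\kappa\equiv k$ on $[n/2,2n]$. For $n\ge0$, define Hilbert norms
$$\|v\|_{-n}=a_n^{-1}\|D^nv\|,\qquad \|v\|_n^2=(n!)^2\Big(\|D^{-n}v\|^2+\sum_{m=1}^na_m^2|g_{\kappa(m)}(v)|^2\Big).$$
Let $H_n$, $n\in\mathbb Z$, be the completions. Each norm $\|v\|_n$ is equivalent to $\|D^{-n}v\|$, so the inclusions $H_{n+1}\to H_n$ are compact. Their norms tend to zero as $|n|\to\infty$. Hence $(Tx)_n=x_{n+1}$ defines a compact operator on the Hilbert sum $H=\bigoplus_nH_n$.

*$T$ is weakly supercyclic.* Let $F$ be the dense subspace of finitely supported vectors with coordinates in $c_{00}$. Let $F_k$ consist of those $y\in F$ with $g_k(y_j)=0$ for all $j$. Let $S$ be the right shift on $F$.

Fix $u\in F$ and $y\in F_k$, and let $n\to\infty$ through integers with $\kappa\equiv k$ on $[n/2,2n]$. Then
$$\|T^nu\|\le2^{-n^2+O(n)},\qquad\|S^ny\|\le2^{n^2/4+O(n\log n)}.$$
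With $\lambda_n=2^{n^2/2}$, the vectors $u_n=u+\lambda_n^{-1}S^ny$ satisfy $u_n\to u$ and $\lambda_nT^nu_n\to y$. So, for any open ball about $y$, the vectors whose projective orbit meets that ball form a dense open set. By Baire's theorem, some projective orbit has norm closure containing $\bigcup_kF_k$.

This union is weakly dense. To see this, fix $y\in F$ and finitely many functionals on $H$. Their restrictions to the coordinates in the support of $y$ span a finite-dimensional space $\Phi$ of linear functionals on $c_{00}$. The $g_k$ are linearly independent, so some $g_k$ lies outside $\Phi$. Choose $w\in c_{00}$ annihilated by $\Phi$, with $g_k(w)=1$. The vector $(y_j-g_k(y_j)w)_j$ lies in $F_k$, and the given functionals take the same values on it as on $y$.

*$T$ is not supercyclic.* Suppose it were. Supercyclic vectors form a dense set, so there would be one, $x$, with $x_0(0)\ne0$. Let $y$ have $y_0=e_0$ and all other coordinates zero. There would be $n_i\to\infty$ and scalars $\lambda_i$ with $\lambda_iT^{n_i}x\to y$.

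Coordinate $-n_i$ shows that $|\lambda_i|/a_{n_i}\to0$. Therefore
$$|g_{\kappa(n_i)}(\lambda_ix_{n_i})|\le|\lambda_i|\,a_{n_i}^{-1}\|x\|_H\longrightarrow0.$$
Coordinate $0$ shows that $\lambda_ix_{n_i}\to e_0$ in $\ell_2$. This is a contradiction, since the $g_k$ are uniformly bounded on $\ell_2$ and $g_k(e_0)=1$. ∎

## References

[An] S. I. Ansari, Existence of hypercyclic operators on topological vector spaces, *J. Funct. Anal.* 148 (1997).

[AH] S. A. Argyros and R. G. Haydon, A hereditarily indecomposable $\mathcal L_\infty$-space that solves the scalar-plus-compact problem, *Acta Math.* 206 (2011).

[BGM] C. Badea, S. Grivaux and V. Müller, Epsilon-hypercyclic operators, *Ergodic Theory Dynam. Systems* 30 (2010).

[Ba] F. Bayart, Epsilon-hypercyclic operators on a Hilbert space, *Proc. Amer. Math. Soc.* 138 (2010).

[Be] L. Bernal-González, On hypercyclic operators on Banach spaces, *Proc. Amer. Math. Soc.* 127 (1999).

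[BCS] J. Bès, K. C. Chan and R. Sanders, Every weakly sequentially hypercyclic shift is norm hypercyclic, *Math. Proc. R. Ir. Acad.* 105A (2005).

[CS] K. C. Chan and R. Sanders, A weakly hypercyclic operator that is not norm hypercyclic, *J. Operator Theory* 52 (2004).

[dR] M. De la Rosa, Notes about weakly hypercyclic operators, *J. Operator Theory* 65 (2011).

[DR] M. De la Rosa and C. Read, A hypercyclic operator whose direct sum $T\oplus T$ is not hypercyclic, *J. Operator Theory* 61 (2009).

[DT] S. J. Dilworth and V. G. Troitsky, Spectrum of a weakly hypercyclic operator meets the unit circle, *Contemp. Math.* 321 (2003).

[Ku] C. S. Kubrusly, Weak supercyclicity: an expository survey, *Results Math.* 79 (2024); arXiv:2405.02752.

[OP] R. I. Ovsepian and A. Pełczyński, On the existence of a fundamental total and bounded biorthogonal sequence in every separable Banach space, and related constructions of uniformly bounded orthonormal systems in $L^2$, *Studia Math.* 54 (1975).

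[S1] S. Shkarin, Non-sequential weak supercyclicity and hypercyclicity, *J. Funct. Anal.* 242 (2007); arXiv:1209.1462.

[S2] S. Shkarin, On the spectrum of frequently hypercyclic operators, *Proc. Amer. Math. Soc.* 137 (2009); arXiv:1209.1221.

[S3] S. Shkarin, Orbits of coanalytic Toeplitz operators and weak hypercyclicity, arXiv:1210.3191.
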